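# Satisfiability and Model Checking of GCTL* by Marking Paths

Claude

*Autonomous unpublished manuscript*

## Abstract

GCTL* extends CTL* by quantifiers that count paths. Aminof, Murano and Rubin proved that its satisfiability problem is 2ExpTime-complete and that its model checking problem is PSpace-complete. We give a short proof of both results. A graded quantifier asserts the existence of a few paths that are related only by inclusions between their sets of nodes. Once these paths are marked with fresh atoms, ordinary CTL or LTL formulas can describe them, and the upper bounds follow from classical results that do not involve counting. The proof needs no graded automata and no bound on the branching of models.

## 1 Introduction

A *graded modality* requires a given number of witnesses where an existential modality requires one. In GCTL* [3] the witnesses are paths: $\mathsf E^{\ge g}\psi$ asks for $g$ different ways of satisfying the path formula $\psi$. A path counts if all its extensions satisfy $\psi$ and no proper prefix of it has this property.

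For example, let a state $s$ have exactly two successors, both labelled $p$, and let $\psi=\mathsf Fp$. If $s$ is labelled $p$, the count is one, and otherwise it is two. The same infinite paths satisfy $\psi$ in both cases. In the second case, however, the part shared by the two branches lies on a path that *violates* $\psi$, namely the one-state path $s$.

**Our contributions.** We reprove the main results of Aminof, Murano and Rubin [1]: satisfiability of GCTL* is 2ExpTime-complete (Theorem 10), and model checking is PSpace-complete (Theorem 11). We use their semantics and their unary coding of grades, and we obtain the same time bound for satisfiability.

On a tree, with paths read as sets of nodes, $\mathsf E^{\ge g}\psi$ holds iff there are infinite paths $\pi^1,\dots,\pi^g$ that satisfy $\psi$ and paths $\rho^2,\dots,\rho^g$ that violate it, such that
$$\pi^i\cap\pi^j\subseteq\rho^j\qquad\text{for all } i<j.$$
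If atoms $x_i$ and $y_j$ mark these paths, the inclusion is just $\mathsf{AG}(x_i\wedge x_j\to y_j)$. That a marked path satisfies $\psi$ is expressed by a CTL formula of linear length. This formula skips unmarked nodes, so it still works after an arbitrary model has been spread out inside the binary tree. For model checking, we write the same paths on parallel tracks of one word and test an LTL formula for satisfiability.

**Related Work.** Graded modalities go back to Fine [7], and graded path modalities for CTL were studied by Bianco, Mogavero and Murano [3]. The only earlier proof of Theorems 10 and 11 that we know is that of [1] (see also [2]). It introduces graded hesitant tree automata, builds one that coordinates $2g$ word automata, and proves it correct by analysing its runs. It then needs a finitely-branching model property, a game argument that bounds the branching degree, and a space-efficient membership test for hesitant automata. None of these steps occurs here.

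Two things are shared with [1]. One is the idea of separating satisfying paths by violating ones, which is explained before Proposition 8 of that paper. Our Proposition 7 is a variant of it and is proved in full. The other is the final appeal to the emptiness test for alternating automata.

The remaining devices are known from other settings. Kupferman [8] and Laroussinie and Markey [10] study CTL with quantified atoms. The latter use such atoms to mark paths and to count successors, and Lemma 5 is a simple instance of their automata method. The embedding into the binary tree is Rabin's [13]. Lemma 8 adapts the usual relativisation of LTL to marked positions, as in [5]. Describing a transition system in LTL is due to Sistla and Clarke [14], and reading several paths in parallel is familiar from HyperLTL [4].

## 2 The GCTL* temporal logic

A *labelled transition system* (LTS) $\mathsf S=\langle S,E,\lambda\rangle$ has a countable set $S$ of states, a total transition relation $E\subseteq S\times S$, and a labelling $\lambda$ of states by finite sets of atoms. *Paths* $\pi=\pi_0\pi_1\cdots$ are nonempty and may be finite or infinite. We write $\pi_{\ge i}$ for the suffix from position $i$, $\preceq$ for the prefix order, and $\pi\sqcap\pi'$ for the longest common prefix.

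A *tree* is a labelled, nonempty, prefix-closed subset of $\mathbb N^*$ without leaves, viewed as an LTS. A *binary tree* has domain $\{0,1\}^*$. An infinite word is a tree in which every node has one son.

▶ **Definition 1** (Syntax). State formulas $\varphi$ and path formulas $\psi$ are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\mathsf E^{\ge g}\psi,\qquad \psi::=\varphi\mid\neg\psi\mid\psi\vee\psi\mid\mathsf X\psi\mid\psi\,\mathsf U\,\psi\mid\psi\,\mathsf R\,\psi,$$
where $p$ is an atom and $g\in\mathbb N$. The GCTL* formulas are the state formulas. The LTL formulas are the path formulas without $\mathsf E^{\ge g}$.

Length is measured with $|\mathsf E^{\ge g}\psi|=g+1+|\psi|$. We write $\deg(\varphi)$ for the maximum of $1$ and the grades in $\varphi$.

▶ **Definition 2** (Semantics). Atoms and Boolean connectives have their usual meaning, and a path satisfies a state formula iff its first state does. Further:

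- $\pi\models\mathsf X\alpha$ iff $|\pi|\ge2$ and $\pi_{\ge1}\models\alpha$.
- $\pi\models\alpha\,\mathsf U\,\beta$ iff there is $i<|\pi|$ with $\pi_{\ge i}\models\beta$ and $\pi_{\ge j}\models\alpha$ for all $j<i$.
- $\pi\models\alpha\,\mathsf R\,\beta$ iff either there is $i<|\pi|$ with $\pi_{\ge i}\models\alpha$ and $\pi_{\ge j}\models\beta$ for all $j\le i$, or $\pi$ is infinite and $\pi_{\ge j}\models\beta$ for all $j$.

A path $\pi$ is *$\psi$-conservative* if every finite or infinite path $\pi'\succeq\pi$ satisfies $\psi$. We put $(\mathsf S,s)\models\mathsf E^{\ge g}\psi$ iff the set of $\psi$-conservative paths from $s$ has at least $g$ elements that are $\preceq$-minimal.

As is usual for CTL*, we remove nesting by naming subformulas. Given a GCTL* formula $\vartheta$, list its subformulas of the form $\mathsf E^{\ge g}\psi$ as $\varphi_1,\dots,\varphi_m$, inner ones first, and take fresh atoms $p_1,\dots,p_m$. Replacing each outermost occurrence of a formula $\varphi_l$ by $p_l$ turns $\vartheta$ into a propositional formula $\vartheta_0$. Doing the same in the body of $\varphi_k$ turns $\varphi_k$ into $\mathsf E^{\ge g_k}\psi_k$, with $\psi_k$ in LTL. Note that $\sum_k(g_k+|\psi_k|)=O(|\vartheta|)$. Call an LTS *consistent* if, for every $k$,
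$$p_k\ \text{ and }\ \mathsf E^{\ge g_k}\psi_k\ \text{ hold at the same states.}\tag{1}$$

▶ **Lemma 3.** *Every LTS can be made consistent, without affecting $\vartheta$, by assigning $p_1,\dots,p_m$ in this order according to (1). In a consistent LTS, $\vartheta$ and $\vartheta_0$ hold at the same states.*

**Proof.** The atom $p_l$ does not occur in $\vartheta$, and it occurs in $\psi_k$ only if $l<k$. This gives the first claim. For the second, induction on $k$ shows that $p_k$ and $\varphi_k$ hold at the same states. ◀

## 3 CTL with Quantified Atoms

We use ordinary CTL, with $\mathsf{EX}$, $\mathsf{EU}$, $\mathsf{ER}$ and the derived $\mathsf{EF}$, $\mathsf{EG}$, $\mathsf{AG}$. Its path quantifiers range over infinite paths.

By an *automaton* we mean an alternating parity automaton on binary trees, with alphabet $2^{AP}$ for a finite set $AP$ of atoms. Each transition $\delta(q,\sigma)$ is a positive Boolean formula over $\{0,1\}\times Q$, where $Q$ is the set of states. The *size* counts letters, states and the lengths of all transitions. Nondeterministic Büchi automata are a special case. The following classical results are all that we use without proof.

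▶ **Theorem 4.**

1. *For a CTL formula $\chi$ over $AP$, one can construct in time $2^{O(|\chi|+|AP|)}$ a nondeterministic Büchi automaton that accepts exactly the binary trees satisfying $\chi$* ([16]; see also [9]).
2. *Dualising an automaton gives an automaton of the same size for the complement language* [11].
3. *Emptiness of an automaton of size $n$ is decidable in time $2^{n^{O(1)}}$* [6, 12].
4. *Satisfiability of LTL over infinite words is in PSpace* [14].
5. *For CTL\*, satisfiability is 2ExpTime-hard* [15] *and model checking is PSpace-hard* [14].

Let $Z$ be a finite set of atoms and $\chi$ a CTL formula. A node $v$ of a binary tree satisfies $\exists Z.\chi$ if the atoms in $Z$ can be reassigned on the subtree at $v$ so that $v$ satisfies $\chi$. A *specification* is a formula
$$\Theta=\chi_0\wedge\mathsf{AG}\Big(r\to\bigwedge_{k=1}^m\big(p_k\leftrightarrow\exists Z_k.\chi_k\big)\Big),\tag{2}$$
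where $r,p_1,\dots,p_m$ are atoms and $\chi_0,\dots,\chi_m$ are CTL formulas.

▶ **Lemma 5.** *One can decide in time $2^{2^{O(|\Theta|)}}$ whether some binary tree satisfies a specification $\Theta$.*

**Proof.** Take the automata $N_0,\dots,N_m$ of Theorem 4(1) for $\chi_0,\dots,\chi_m$, over the atoms of $\Theta$. For $k\ge1$, modify $N_k$ so that it ignores the $Z_k$-part of each letter and guesses a replacement. A nondeterministic run reads every node once, so the modified $N_k$ recognises $\exists Z_k.\chi_k$. Its dual $\widetilde N_k$ recognises the negation.

Let $\iota_k$ and $\tilde\iota_k$ be the initial states. To the disjoint union of these automata add a state $q$ of even priority, with
$$\delta(q,\sigma)=(0,q)\wedge(1,q)\wedge\bigwedge_{k:\ r\in\sigma,\ p_k\in\sigma}\delta(\iota_k,\sigma)\ \wedge\bigwedge_{k:\ r\in\sigma,\ p_k\notin\sigma}\delta(\tilde\iota_k,\sigma).$$
From $q$ the automaton recognises the second conjunct of (2). So from a new initial state with transitions $\delta(\iota_0,\sigma)\wedge\delta(q,\sigma)$ it recognises $\Theta$. Its size is $2^{O(|\Theta|)}$, and Theorem 4(3) applies. ◀

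## 4 From GCTL* to CTL with Quantified Atoms

This section proves the following reduction.

▶ **Theorem 6.** *From a GCTL\* formula $\vartheta$ one can compute, in polynomial time, a specification $\Theta_\vartheta$ of length $O(|\vartheta|\cdot\deg(\vartheta))$ such that $\vartheta$ is satisfiable iff some binary tree satisfies $\Theta_\vartheta$.*

We first restate the graded quantifier without minimality or conservativeness.

▶ **Proposition 7.** *For every LTS $\mathsf S$, state $s$ and path formula $\psi$, we have $(\mathsf S,s)\models\mathsf E^{\ge g}\psi$ iff there are paths $\pi^1,\dots,\pi^g$ and $\rho^2,\dots,\rho^g$ from $s$ such that*

- *(a) each $\pi^i$ is infinite and satisfies $\psi$;*
- *(b) no $\rho^j$ satisfies $\psi$;*
- *(c) $\pi^i\sqcap\pi^j\preceq\rho^j$ whenever $i<j$.*

**Proof.** Let $\mu^1,\dots,\mu^g$ be distinct minimal $\psi$-conservative paths from $s$. Extend each $\mu^i$ to an infinite path $\pi^i$. Then (a) holds. The $\mu^i$ are pairwise incomparable, so for $i<j$ the path $\pi^i\sqcap\pi^j$ is a proper prefix of $\mu^j$. For fixed $j\ge2$, the longest of these prefixes is not conservative, by minimality of $\mu^j$. It therefore has an extension $\rho^j$ that violates $\psi$, which gives (b) and (c).

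Conversely, assume (a)–(c). Each $\pi^i$ is conservative, since it is its own only extension. Let $\mu^i$ be its shortest conservative prefix, possibly $\pi^i$ itself. This is a minimal conservative path. If $\mu^i=\mu^j$ with $i<j$, then $\mu^j\preceq\pi^i\sqcap\pi^j\preceq\rho^j$, so $\rho^j\models\psi$, contrary to (b). Hence the $\mu^i$ are distinct. ◀

Next we show that CTL can evaluate an LTL formula along a marked path. For an atom $z$ and an LTL formula $\psi$, define the CTL formula $\psi^z$ by keeping atoms and Boolean connectives and putting
$$\begin{aligned}
(\mathsf X\alpha)^z&=\mathsf{EX}\,\mathsf E\big(\neg z\ \mathsf U\ (z\wedge\alpha^z)\big),\\
(\alpha\,\mathsf U\,\beta)^z&=\mathsf E\big((z\to\alpha^z)\ \mathsf U\ (z\wedge\beta^z)\big),\\
(\alpha\,\mathsf R\,\beta)^z&=\mathsf E\big((z\wedge\alpha^z)\ \mathsf R\ ((z\to\beta^z)\wedge\mathsf{EF}z)\big).
\end{aligned}$$
Its length is $O(|\psi|)$.

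▶ **Lemma 8.** *Suppose that the nodes labelled $z$ in a tree form a finite or infinite chain $c_0\prec c_1\prec\cdots$, possibly with gaps. Let $w=\lambda(c_0)\lambda(c_1)\cdots$. Then, for every $i<|w|$:*

1. *$c_i\models\mathsf{EG}\,\mathsf{EF}z$ iff $w$ is infinite;*
2. *$c_i\models\psi^z$ iff $w_{\ge i}\models\psi$, for every LTL formula $\psi$.*

**Proof.** The $z$-nodes on any path from $c_i$ form an initial segment of $c_i,c_{i+1},\dots$, and some infinite path from $c_i$ visits all of them.

Moreover, $\mathsf{EF}z$ holds throughout an infinite path from $c_i$ iff the chain is infinite and the path visits all of $c_i,c_{i+1},\dots$. The direction from right to left is clear. For the other, the $z$-nodes have unbounded depth. For $j\ge i$, the node of the path at the depth of $c_j$ is a prefix of some $c_l$ with $l\ge j$, and hence equals $c_j$. This proves 1.

These observations also show that, at $c_i$:

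- $(\mathsf X\alpha)^z$ holds iff $c_{i+1}$ exists and satisfies $\alpha^z$.
- $(\alpha\,\mathsf U\,\beta)^z$ holds iff, for some $j\ge i$, $\beta^z$ holds at $c_j$ and $\alpha^z$ holds at $c_i,\dots,c_{j-1}$.
- $(\alpha\,\mathsf R\,\beta)^z$ holds iff either, for some $j\ge i$, $\alpha^z$ holds at $c_j$ and $\beta^z$ holds at $c_i,\dots,c_j$, or the chain is infinite and $\beta^z$ holds at every $c_j$ with $j\ge i$. (In the first case $\mathsf{EF}z$ is automatic on the way to $c_j$.)

These are the clauses of Definition 2, so 2 follows by induction on $\psi$. ◀

### The construction of the specification $\Theta_\vartheta$

A fresh atom $r$ indicates which nodes of a binary tree $\mathsf B$ represent states. Let $\mathsf B|r$ consist of the $r$-nodes of $\mathsf B$, with their labels, and with a transition from $u$ to $v$ iff $u\prec v$ and no $r$-node lies strictly between them. This relation is total, so that $\mathsf B|r$ is an LTS, iff $\mathsf B$ satisfies
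$$\mathit{total}=\mathsf{AG}(r\to\mathsf{EX}\,\mathsf{EF}r).$$

For an atom $z$, let
$$\mathit{path}(z)=z\ \wedge\ \mathsf{AG}\,\mathsf{EX}\neg\mathsf{EF}z\ \wedge\ \mathsf{AG}\big(z\leftrightarrow(r\wedge\mathsf{EF}z)\big).$$
For $g\in\mathbb N$ and an LTL formula $\psi$, take fresh atoms $Z(g)=\{x_1,\dots,x_g,y_2,\dots,y_g\}$ and let
$$\begin{aligned}
\chi(g,\psi)=\ &\bigwedge_{1\le i\le g}\big(\mathit{path}(x_i)\wedge\mathsf{EG}\,\mathsf{EF}x_i\wedge\psi^{x_i}\big)\\
\wedge\ &\bigwedge_{2\le j\le g}\big(\mathit{path}(y_j)\wedge\neg\psi^{y_j}\big)\\
\wedge\ &\bigwedge_{1\le i<j\le g}\mathsf{AG}(x_i\wedge x_j\to y_j).
\end{aligned}$$
Empty conjunctions are true.

▶ **Lemma 9.** *Let the binary tree $\mathsf B$ satisfy $\mathit{total}$, and let $v$ be an $r$-node. Then $(\mathsf B|r,v)\models\mathsf E^{\ge g}\psi$ iff $(\mathsf B,v)\models\exists Z(g).\chi(g,\psi)$.*

**Proof.** We work in the subtree at $v$. The second conjunct of $\mathit{path}(z)$ says that no node has $z$-nodes in both of its immediate subtrees, that is, the $z$-nodes form a chain. The third says that all $z$-nodes are $r$-nodes and that every $r$-node above a $z$-node is a $z$-node. So $\mathit{path}(z)$ holds at $v$ iff the $z$-nodes are exactly the nodes of a finite or infinite path of $\mathsf B|r$ from $v$.

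Let $x_i$ mark $\pi^i$ and let $y_j$ mark $\rho^j$ in this way. By Lemma 8, the first two lines of $\chi(g,\psi)$ express (a) and (b) of Proposition 7. Two paths of $\mathsf B|r$ from $v$ share exactly the nodes of their common prefix, so the third line expresses (c). ◀

**Proof of Theorem 6.** With the notation of Section 2, put
$$\Theta_\vartheta=r\wedge\vartheta_0\wedge\mathit{total}\wedge\mathsf{AG}\Big(r\to\bigwedge_{k=1}^m\big(p_k\leftrightarrow\exists Z(g_k).\chi(g_k,\psi_k)\big)\Big).$$
Its length is $O\big(|\vartheta|+\sum_kg_k(g_k+|\psi_k|)\big)=O(|\vartheta|\cdot\deg(\vartheta))$. By Lemma 9, $\mathsf B\models\Theta_\vartheta$ iff $\mathsf B|r$ is a consistent LTS that contains the root and satisfies $\vartheta_0$ there. In that case $\vartheta$ is satisfiable, by Lemma 3.

Conversely, let $(\mathsf S,s_0)\models\vartheta$. We may assume that $S\subseteq\mathbb N$, that $\mathsf S$ is consistent (Lemma 3), and that its labels contain only atoms of $\vartheta$ and $p_1,\dots,p_m$. Place each finite path $s_0s_1\cdots s_n$ of $\mathsf S$ at the node
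$$1^{s_1}0\,1^{s_2}0\cdots1^{s_n}0$$
of a binary tree $\mathsf B$, with label $\lambda(s_n)\cup\{r\}$. Label all other nodes by $\emptyset$.

This placement preserves and reflects the prefix order, so $\mathsf B|r$ is the unwinding of $\mathsf S$ from $s_0$. The paths of $\mathsf B|r$ from the displayed node thus correspond bijectively to the paths of $\mathsf S$ from $s_n$, with the same prefix order and, apart from $r$, the same labels. Since $\psi_k$ is in LTL, these data determine the truth of $\mathsf E^{\ge g_k}\psi_k$. Hence $\mathsf B|r$ is consistent. Its root satisfies $\vartheta_0$ because $s_0$ does, and so $\mathsf B\models\Theta_\vartheta$. ◀

## 5 Complexity of Satisfiability and Model Checking of GCTL*

By Proposition 7, $\mathsf E^{\ge1}\psi$ says that some infinite path satisfies $\psi$. So GCTL* contains CTL*, and both lower bounds follow from Theorem 4(5). It remains to prove the upper bounds.

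▶ **Theorem 10.** *Deciding whether a GCTL\* formula holds at some state of some LTS is 2ExpTime-complete.*

**Proof.** Theorem 6 and Lemma 5 give an algorithm that runs in time $2^{2^{O(|\vartheta|\cdot\deg(\vartheta))}}$, and $\deg(\vartheta)\le|\vartheta|$. ◀

▶ **Theorem 11.** *Deciding whether a GCTL\* formula holds at a given state of a given finite LTS is PSpace-complete.*

**Proof.** By Lemma 3, it suffices to answer $m\cdot|S|$ successive questions of the form $(\mathsf S,s)\models\mathsf E^{\ge g}\psi$, with $\psi$ in LTL, and then to evaluate $\vartheta_0$. We reduce each question in polynomial time to LTL satisfiability over infinite words. Theorem 4(4) then gives the result.

For $z\in Z(g)$ and $t\in S$, take an atom $z^t$, read as "track $z$ is at state $t$". The formula
$$\mathit{track}(z)=z^s\ \wedge\ \mathsf G\bigwedge_{t\ne u}\neg(z^t\wedge z^u)\ \wedge\ \mathsf G\bigwedge_{u\in S}\Big(\mathsf Xz^u\to\bigvee_{t:\,(t,u)\in E}z^t\Big)$$
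says that track $z$ spells a path of $\mathsf S$ from $s$, followed by blanks if the path is finite.

Obtain the LTL formula $\psi[z]$ from $\psi^z$ by erasing every $\mathsf E$, replacing $z$ by $\bigvee_tz^t$, and replacing each atom $p$ of $\psi$ by $\bigvee_{t:\,p\in\lambda(t)}z^t$. On a word the quantifier $\mathsf E$ has no effect. Apply Lemma 8 to the word that lists the labels of the spelled path, each marked by $z$, and continues with empty letters if the path ends. It shows that $\psi[z]$ holds iff this path satisfies $\psi$.

Write $z\approx z'$ for $\bigvee_t(z^t\wedge z'^{\,t})$, and write $\alpha\,\mathsf W\,\beta$ for $(\alpha\,\mathsf U\,\beta)\vee\mathsf G\alpha$. Consider the formula
$$\begin{aligned}
&\bigwedge_{1\le i\le g}\Big(\mathit{track}(x_i)\wedge\mathsf G\big(\textstyle\bigvee_tx_i^t\big)\wedge\psi[x_i]\Big)\\
\wedge\ &\bigwedge_{2\le j\le g}\big(\mathit{track}(y_j)\wedge\neg\psi[y_j]\big)\\
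\wedge\ &\bigwedge_{1\le i<j\le g}\big((x_j\approx y_j)\ \mathsf W\ \neg(x_i\approx x_j)\big).
\end{aligned}$$
Its first two lines say that the tracks spell paths $\pi^i$ and $\rho^j$ satisfying (a) and (b) of Proposition 7. The third says that $\rho^j$ agrees with $\pi^j$ as long as $\pi^i$ and $\pi^j$ have not differed, which is (c). So the formula is satisfiable iff $(\mathsf S,s)\models\mathsf E^{\ge g}\psi$. It can be written in time polynomial in $g$, $|\psi|$ and the size of $\mathsf S$. ◀

## 6 Discussion

The semantics of counting is handled entirely by Proposition 7, and the rest of the proof transcribes its three conditions into CTL and LTL. Marking each path with its own atom is what keeps the cost of satisfiability down. The body of $\exists Z$ is then a CTL formula, whose nondeterministic automaton is only singly exponential.

The embedding in Theorem 6 accommodates countably infinite branching, which is why no bound on degrees is needed. The bounded-branching model property and the expressiveness results of [1] are of independent interest, and are neither used nor reproved here. As in [1], the unary coding of grades matters: a quantifier of grade $g\ge1$ is translated with $2g-1$ marked paths.
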